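# Extensions and Fourier transforms of tempered unipotent representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all Ext groups between irreducible tempered unipotent representations of an arbitrary connected reductive $p$-adic group in terms of their Langlands parameters. This refines the elliptic isometry of Aubert, Ciubotaru and Romano, and removes the assumption that the group is a pure inner twist of a split group. We then show that their conjecture on the nonabelian Fourier transform is false for the simply connected group of type $E_6$, and we prove it for $\mathsf{Sp}_{2n}$ for all $n$.

## 1. Introduction

Let $G=\mathbf G(F)$ be a connected reductive group over a non-Archimedean local field $F$ with residue field $\mathbb F_q$. By work of Kazhdan–Lusztig [KL], Lusztig [Lu95] and Solleveld [So1, So2], its irreducible unipotent representations $\pi(\varphi,\phi)$ are classified by enhanced Langlands parameters. One would like to read the harmonic analysis of the tempered ones from the dual group $G^\vee$. Aubert, Ciubotaru and Romano made this precise in two ways.

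The first concerns the Euler–Poincaré pairing $\mathrm{EP}=\sum_i(-1)^i\dim\mathrm{Ext}^i_G$. Building on Reeder [Re01] and Waldspurger [Wa07], they identified it with an elliptic pairing on component groups, for pure inner twists of split adjoint groups [ACR1, Theorem 1.1]. They recently extended this to pure inner twists of all split groups [ACR2], settling [ACR1, Conjecture 9.1]. They also suggested versions for all inner twists and for non-unipotent representations [ACR1, Remarks 9.3, 9.4].

The second concerns a split simple group $G$. Let $u\in G^\vee$ be unipotent, with reductive centralizer $\Gamma_u$. For commuting semisimple $s,h\in\Gamma_u$, put
$$\Pi(u,s,h)=\sum_{\phi}\phi(h)\,\pi(s,u,\phi),$$
where $\phi$ runs over the irreducible characters of $A_{su}=\pi_0(\mathrm Z_{\Gamma_u}(s))$. The pair $(s,h)$ is *elliptic* if its centralizer in $\Gamma_u$ is finite. For a maximal compact subgroup $K$, let $\mathrm{res}_K$ denote invariants under the pro-unipotent radical, and let $\mathrm{FT}$ be Lusztig's Fourier transform for the reductive quotient $\overline K$. Then [ACR1, Conjecture 9.7] predicts, for every elliptic pair, a root of unity $\zeta$ such that
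$$\mathrm{res}_K\,\Pi(u,h,s)=\zeta\cdot\mathrm{FT}\big(\mathrm{res}_K\,\Pi(u,s,h)\big).\tag{1.1}$$
(Pure inner twists are taken together, but this will not concern us.)

This is known for $\mathsf{SO}_{2n+1}$ [MW, Wa18] and for $\mathsf{SL}_n$, $\mathsf{PGL}_n$ and $\mathsf{Sp}_4$ [ACR1]. The hyperspecial subgroups of adjoint exceptional groups are treated in [Ci]. In [ACR2] the conjecture is extended to *compact pairs*, which need not be elliptic. It is proved there for $\mathsf{SL}_n$ and for $\mathsf{PGL}_n$ with $n$ prime, and conditionally for $\mathsf{GL}_n$ and $G_2$.

### 1.1. Main results

Let $A^1_\varphi$ be the component group of [ACR1, §4.1], and let $\mathfrak t_\varphi$ be a Cartan subalgebra of $\mathrm{Lie}\,\mathrm Z_{G^\vee}(\varphi)$. The group $A^1_\varphi$ acts on $\mathfrak t_\varphi$ through representatives that normalize a Borel pair.

**Theorem 1.1.** *Let $\mathbf G$ be any connected reductive $F$-group, and let $\pi(\varphi,\phi)$ and $\pi(\varphi',\phi')$ be irreducible tempered unipotent representations of $G$. All Ext groups between them vanish unless $\varphi$ and $\varphi'$ are conjugate. For every $i\ge0$,*
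$$\dim\mathrm{Ext}^i_G\big(\pi(\varphi,\phi),\pi(\varphi,\phi')\big)=\dim\mathrm{Hom}_{A^1_\varphi}\big(\phi,\ \phi'\otimes\textstyle\bigwedge^i\mathfrak t_\varphi\big).$$

Let $\overline R_{\rm un}(G)$ be the span of the irreducible unipotent representations modulo the radical of $\mathrm{EP}$. Let $\overline R(A^1_\varphi)_G$ be the span of the $G$-relevant enhancements modulo the radical of
$$(\phi,\phi')_{\rm ell}=\frac1{|A^1_\varphi|}\sum_{a\in A^1_\varphi}{\det}_{\mathfrak t_\varphi}(1-a)\,\overline{\phi(a)}\,\phi'(a).$$

**Corollary 1.2.** *For every connected semisimple $F$-group, the correspondence induces an isometric isomorphism $\bigoplus_\varphi\overline R(A^1_\varphi)_G\to\overline R_{\rm un}(G)$, where $\varphi$ runs over the classes of bounded unipotent parameters.*

The group may be nonsplit or ramified, and the inner twist need not be pure. The proof also covers several families of non-unipotent representations (Remark 3.2). Opdam and Solleveld [OS13] proved a formula like Theorem 1.1 in terms of analytic R-groups. Ours is in terms of the parameter, and its proof does not use R-groups.

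We next settle the Fourier conjecture in the negative.

**Theorem 1.3.** *Let $G$ be split and simply connected of type $E_6$. Let $u\in G^\vee$ have type $D_4$, and let $K$ be the maximal compact subgroup of type $A_2^3$. There is an elliptic pair $(s,h)$ in $\Gamma_u$ such that $\mathrm{res}_K\Pi(u,h,s)$ and $\mathrm{FT}(\mathrm{res}_K\Pi(u,s,h))$ are linearly independent.*

So [ACR1, Conjecture 9.7] and its extension in [ACR2] are false, however the $L$-packet is labelled and even if $\zeta$ may be any scalar. For symplectic groups, however, both hold with no roots of unity.

**Theorem 1.4.** *Let $G=\mathsf{Sp}_{2n}(F)$, with the correspondence normalized as in §6.1. Then (1.1) holds with $\zeta=1$ for every $u$, every pair of commuting compact elements $s,h\in\Gamma_u$, and every $K$.*

The obstruction in Theorem 1.3 disappears if the flip is replaced by $(s,h)\mapsto(h,s^{-1})$ (Remark 4.3). We do not know whether the conjecture, modified in this way, holds in general.

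### 1.2. Structure of the paper

Section 2 computes extensions for geometric graded Hecke algebras, and Section 3 deduces Theorem 1.1. Section 4 contains the counterexample. Section 5 gives a formula for generalized Springer representations of orthogonal groups, which is used in Section 6 to prove Theorem 1.4.

### 1.3. Notation and conventions

We write $W_m$ for the Weyl group of type $B_m$. Its irreducible character with bipartition $(\alpha,\beta)$ is identified with the product of Schur functions $\mathsf s_\alpha[X_+]\mathsf s_\beta[X_-]$, the trivial character being $((m),\emptyset)$. The character $\chi$ of $W_m$ is trivial on $S_m$ and equals $-1$ on a sign change; tensoring with it exchanges $X_+$ and $X_-$. The symbols $\mathsf h_i,\mathsf e_i,\mathsf p_i$ denote the usual symmetric functions, and $\mathrm{Exp}[zX]=\sum_i z^i\mathsf h_i[X]$. For $i<j$ we expand $(z_i-z_j)^{-1}$ in powers of $z_j/z_i$.

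## 2. Extensions between standard modules

Let $\mathcal G$ be a possibly disconnected complex reductive group with nilpotent cone $\mathcal N$, on which $z\in\mathbb C^\times$ acts by $z^{-2}$. We work in the $\mathcal G\times\mathbb C^\times$-equivariant derived category.

We call a class $j$ of cuspidal quasi-supports a *series*. It determines a semisimple perverse sheaf $\mathcal K_j$ on $\mathcal N$ and a twisted graded Hecke algebra $\mathbb H_j$ over $\mathbb C[\mathbf r]$. Put $\mathcal K=\bigoplus_j\mathcal K_j$ and $\mathbb H=\prod_j\mathbb H_j$. We use two facts.

* **(H1)** Every simple perverse sheaf is a summand of $\mathcal K$ [AMS1, §5], and $\mathbb H=\mathrm{End}^*(\mathcal K)$ [So3, Theorems A and C].
* **(H2)** The stalks and costalks of $\mathcal K$ lie in even degrees [Lu88, 8.6].

Fix $y\in\mathcal N$, with orbit $\mathcal O$, and a homomorphism $\gamma:\mathsf{SL}_2\to\mathcal G$ attached to $y$. Let $\Gamma=\mathrm Z_{\mathcal G}(\gamma)$ and $A=\Gamma/\Gamma^\circ$, and let $\mathfrak t_y$ be a Cartan subalgebra of $\mathrm{Lie}\,\Gamma$. The stabilizer $Z$ of $y$ in $\mathcal G\times\mathbb C^\times$ has the maximal reductive subgroup
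$$\{(g\,\gamma(\mathrm{diag}(z,z^{-1})),z): g\in\Gamma,\ z\in\mathbb C^\times\}\cong\Gamma\times\mathbb C^\times .$$
Hence $H^*_{Z^\circ}(\mathrm{pt})=R[\mathbf r]$, where $R=\mathbb C[\mathrm{Lie}\,\Gamma]^{\Gamma^\circ}$. Put
$$C=R[\mathbf r]\rtimes A,\qquad D=H^*_{Z^\circ}(i_y^!\mathcal K).$$
Then $D$ is an $(\mathbb H,C)$-bimodule, where $a\in A$ acts on the right through $a^{-1}$.

A subscript $r\in\mathbb C$ denotes the quotient by $\mathbf r-r$. For $\phi\in\widehat A$, let $R$ act on $\phi^*$ by evaluation at $0$, and set
$$E_{y,\phi}=D_r\otimes_{C_r}\phi^*.$$
This is the standard module $E_{y,\sigma,r,\phi}$ of [AMS2] with $\sigma=d\gamma(\mathrm{diag}(r,-r))$; see also [So4, Theorem C].

**Proposition 2.1.**

1. *For all $r$ and $i$, $\ \dim\mathrm{Ext}^i_{\mathbb H_r}(E_{y,\phi},E_{y,\phi'})=\dim\mathrm{Hom}_A(\phi,\phi'\otimes\bigwedge^i\mathfrak t_y)$.*
2. *Let $r=0$, and let $L$ be the simple graded module attached to a simple summand of $\mathcal K$ whose support is not contained in $\overline{\mathcal O}$. Then $\mathrm{Ext}^*_{\mathbb H_0}(E_{y,\phi},L)=0$.*

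We filter $\mathbb H$ by orbits, following Kato's treatment of extension algebras [Ka], and use the stratifying-ideal argument of [CPS].

*Proof.* For an invariant open set $U\subset\mathcal N$, put $\mathbb H_U=\mathrm{End}^*(\mathcal K|_U)$.

*Step 1: removing an orbit.* Suppose $\iota:\mathcal O\to U$ is closed, and put $U'=U\setminus\mathcal O$. For the local systems on $\mathcal O$ attached to $A$-modules $V,V'$ we have
$$\mathrm{Hom}^*(\mathcal L_V,\mathcal L_{V'})=(R[\mathbf r]\otimes\mathrm{Hom}(V,V'))^A.$$
This space is even and free over $\mathbb C[\mathbf r]$. By (H2), $\iota^*\mathcal K$ and $\iota^!\mathcal K$ are therefore direct sums of even shifts of local systems. By induction on the number of orbits, $\mathbb H_U$ is even and free over $\mathbb C[\mathbf r]$, and the long exact sequence becomes
$$0\to J\to\mathbb H_U\to\mathbb H_{U'}\to0,\qquad J=\mathrm{Hom}^*(\iota^*\mathcal K,\iota^!\mathcal K).\tag{2.1}$$

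Let $\iota_*\mathcal L_V[\dim\mathcal O]$ be the sum of the simple summands of $\mathcal K|_U$ supported on $\mathcal O$, and let $e\in\mathbb H_U$ be the projector onto it. By (H1), $V$ contains every irreducible $A$-module. With $B=e\mathbb H_Ue=\mathrm{End}^*(\mathcal L_V)$, adjunction gives
$$\mathbb H_Ue=\mathrm{Hom}^*(\mathcal L_V,\iota^!\mathcal K),\qquad e\mathbb H_U=\mathrm{Hom}^*(\iota^*\mathcal K,\mathcal L_V).$$
Both $\iota^*\mathcal K$ and $\iota^!\mathcal K$ are sums of shifted summands of $\mathcal L_V$. So both modules are projective over $B$, and composition is an isomorphism $\mathbb H_Ue\otimes_Be\mathbb H_U\to J$. Thus the left module $J$ is a summand of a sum of copies of $\mathbb H_Ue$.

By freeness, all this remains true after specializing $\mathbf r$ to $r$, which we now do. Then (2.1) is a projective resolution of $\mathbb H_{U',r}$. Every $\mathbb H_{U',r}$-module $M$ has $eM=0$, hence $\mathrm{Hom}(J_r,M)=0$. So projective $\mathbb H_{U',r}$-modules are acyclic for $\mathrm{Hom}_{\mathbb H_{U,r}}(-,M)$, and inflation from $\mathbb H_{U',r}$ to $\mathbb H_{U,r}$ preserves Ext groups. By induction, so does inflation from any $\mathbb H_{U,r}$ to $\mathbb H_r$.

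*Step 2: reduction to $C$.* Take $U=\mathcal N\setminus(\overline{\mathcal O}\setminus\mathcal O)$. The $C$-module $P=R[\mathbf r]\otimes V$ is a progenerator, with $B=\mathrm{End}_C(P)$ and $\mathbb H_Ue=\mathrm{Hom}_C(P,D)$. Hence $D=\mathbb H_Ue\otimes_BP$ and $eD=P$, and $D$ is projective on both sides. The functor $\Delta=D_r\otimes_{C_r}-$ is therefore exact and preserves projectives. Its right adjoint is $M\mapsto\mathrm{Hom}_{B_r}(P_r,eM)$, so
$$\mathrm{Ext}^i_{\mathbb H_r}(\Delta N,M)=\mathrm{Ext}^i_{C_r}\big(N,\mathrm{Hom}_{B_r}(P_r,eM)\big)$$
for every $\mathbb H_{U,r}$-module $M$.

The module $L$ in (2) is killed by the projectors of all orbits in $\overline{\mathcal O}$. So it is an $\mathbb H_{U,0}$-module with $eL=0$, which proves (2). Taking $M=\Delta\phi'^*$ gives
$$\mathrm{Ext}^i_{\mathbb H_r}(E_{y,\phi},E_{y,\phi'})=\mathrm{Ext}^i_{R\rtimes A}(\phi^*,\phi'^*).$$

*Step 3.* By Chevalley's theorem, $R=\mathrm{Sym}(Q)$ for an $A$-stable space $Q$ of homogeneous generators. The Koszul resolution identifies the last group with $\mathrm{Hom}_A(\bigwedge^iQ\otimes\phi^*,\phi'^*)$.

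The quotient map $\mathfrak t_y\to\mathrm{Spec}\,R=Q^*$ is $A$-equivariant. It is étale at the half-sum of the positive coroots, which is fixed by $A$. Its differential there is an isomorphism of $A$-modules $\mathfrak t_y\cong Q^*$. Since $\mathfrak t_y$ is defined over $\mathbb Q$, it is self-dual, and (1) follows. ∎

## 3. Tempered unipotent representations

Let $\varphi$ be a bounded parameter. We apply Section 2 to
$$\mathcal G=\mathrm Z^1_{G^\vee_{\rm sc}}(\varphi|_{W_F})\times X_{\rm nr}({}^LG),\qquad y=\log u_\varphi,$$
where the second factor is the torus of unramified twists. Then $A=A^1_\varphi$ and $\mathfrak t_y=\mathfrak t_\varphi$.

The unipotent correspondence of [So1, So2] is constructed through the Hecke algebras of [AMS3, Theorem 3.18]. It has the following properties; see also [So4, Theorem E].

* **(L1)** The supercuspidal support of $\pi(\varphi,\phi)$ corresponds to the cuspidal support of $(\varphi,\phi)$. The latter determines the infinitesimal parameter of $\varphi$ and the series of $(y,\phi)$.
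* **(L2)** Let $j$ be this series. The category of finite-length representations with that supercuspidal support is equivalent to the category of finite-dimensional $\mathbb H_{j,r}$-modules with one generalized central character, where $r=\pm\frac12\log q$. For every $\phi'$ in the series $j$, the equivalence takes $\pi(\varphi,\phi')$ to $E_{y,\phi'}$.

The sign or Iwahori–Matsumoto involution used in these references is absorbed into the equivalence.

**Lemma 3.1.** *Let $\mathcal A$ be an algebra that is finite over a finitely generated central subalgebra $\mathcal Z$. Then Ext groups between finite-dimensional $\mathcal A$-modules can be computed in the category of finite-dimensional modules.*

*Proof.* Since $\mathcal A$ is noetherian, we may work with finitely generated modules. Let $N\subset M$ with $N$ finite-dimensional, and put $I=\mathrm{Ann}_{\mathcal Z}N$. By the Artin–Rees lemma, $N$ embeds in the finite-dimensional module $M/I^aM$ for large $a$. This is the hypothesis of [KS, Theorem 13.2.8], which gives the claim. ∎

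*Proof of Theorem 1.1.* Representations with different supercuspidal supports have no extensions, and a bounded parameter is determined by its infinitesimal parameter. By (L1), the Ext groups therefore vanish unless $\varphi$ is conjugate to $\varphi'$ and $\phi,\phi'$ lie in the same series.

If $\varphi=\varphi'$ and the series differ, then $E_{y,\phi}$ and $E_{y,\phi'}$ belong to different factors of $\mathbb H_r$. Proposition 2.1(1) then shows that the right-hand side of the formula vanishes too.

If the series agree, apply Lemma 3.1 to the Hecke algebra of the block and to $\mathbb H_{j,r}$. By (L2), we get
$$\mathrm{Ext}^i_G(\pi(\varphi,\phi),\pi(\varphi,\phi'))\cong\mathrm{Ext}^i_{\mathbb H_r}(E_{y,\phi},E_{y,\phi'}),$$
and Proposition 2.1(1) concludes the proof. ∎

*Proof of Corollary 1.2.* Since $\sum_i(-1)^i\mathrm{tr}(a,\bigwedge^i\mathfrak t_\varphi)=\det(1-a)$, the correspondence preserves the pairings on tempered representations. These span $\overline R_{\rm un}(G)$, by the Langlands classification and because properly induced representations lie in the radical of $\mathrm{EP}$. The map on the quotients by the radicals is thus an isometric isomorphism. ∎

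**Remark 3.2.** Only (L1) and (L2) were used. By [So4, Theorem E(c)] and its proof, they also hold for the correspondences considered there for inner forms of $\mathsf{GL}_n$ and $\mathsf{SL}_n$, for classical groups, and for principal series of quasi-split groups. The Ext formula therefore holds in those cases as well.

## 4. The group $E_6$

Let $G$ be split and simply connected of type $E_6$. Then $G^\vee$ is adjoint, and $G$ has no other pure inner twist. In Bourbaki's numbering, the affine diagram consists of the arms $\{1,3\}$, $\{5,6\}$, $\{0,2\}$ attached to the node $4$. Let $K$ be the maximal parahoric subgroup whose diagram is the union of the arms.

Let $L\subset G^\vee$ be the Levi subgroup of type $D_4$ on the nodes $\{2,3,4,5\}$, and let $u$ be regular unipotent in $L$.

**Lemma 4.1.** *We have $\Gamma_u\cong\mathsf{PGL}_3(\mathbb C)$, and its inverse image in $G^\vee_{\rm sc}$ is $\mathsf{SL}_3(\mathbb C)$.*

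*Proof.* The group $\Gamma_u$ is connected of type $A_2$ [Ca, §13.1], with maximal torus $\mathrm Z_L$. The restrictions of $\alpha_1,\alpha_6$ form a basis of $X^*(\mathrm Z_L)$. The only nonzero weights of $\mathrm Z_L$ on $\mathfrak g^\vee$ are $\pm\alpha_1,\pm\alpha_6,\pm(\alpha_1+\alpha_6)$. So these are the roots of $\Gamma_u$, and $\Gamma_u$ is adjoint.

Let $\mu$ be a weight of $E_6$ in the rational span of the roots of $L$. Then both $2\mu$ and $3\mu$ lie in the root lattice of $L$, hence so does $\mu$. The inverse image of $\mathrm Z_L$ in $G^\vee_{\rm sc}$ is therefore connected, and so is the triple cover of $\Gamma_u$. ∎

**Lemma 4.2.** *Let $W$ be the Weyl group and $J=\{1,3,5,6\}$. Then $|W_J\backslash W/W_L|=31$.*

*Proof.* Consider the ordered triples of weights of a $27$-dimensional representation that have sum zero. The group $W$ is transitive on the weights, and the stabilizer $W(D_5)$ of one weight is transitive on the ten triples beginning with it. So there are $270$ triples, forming one orbit. The three weights orthogonal to $D_4$ form such a triple, and $|W/W_L|=51840/192=270$. The set of triples is therefore $W/W_L$.

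In terms of $A_2^3$, the weights are
$$a_{ij}=\varepsilon_i-\varepsilon'_j,\qquad b_{jk}=\varepsilon'_j-\varepsilon''_k,\qquad c_{ki}=\varepsilon''_k-\varepsilon_i\qquad(1\le i,j,k\le3),$$
where $\sum\varepsilon_i=\sum\varepsilon'_j=\sum\varepsilon''_k=0$. The group $W_J=S_3\times S_3$ permutes the indices $i$ and $j$.

The $162$ orderings of the sets $\{a_{ij},b_{jk},c_{ki}\}$ form $3\cdot6=18$ orbits. The $36$ triples of $a$'s with distinct first indices and distinct second indices form one orbit. The $36$ analogous triples of $b$'s form $6$ orbits, as do those of $c$'s. The total is $18+1+6+6=31$. ∎

*Proof of Theorem 1.3.* Let $\omega=e^{2\pi\sqrt{-1}/3}$. In $\Gamma_u=\mathsf{PGL}_3(\mathbb C)$, let $s=\mathrm{diag}(1,\omega,\omega^2)\in\mathrm Z_L$ and let $h$ be a cyclic permutation matrix. This pair is elliptic, $A_{su}$ is cyclic of order $3$ generated by $h$, and $(h,s)$ is conjugate to $(s,h^{-1})$ [ACR1, Lemma 13.1].

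Write the packet as $\{\pi_0,\pi_1,\pi_2\}$, where $\pi_i$ corresponds to the character $h\mapsto\omega^i$. Put $v_i=\mathrm{res}_K\pi_i$. Then
$$f_+:=\mathrm{res}_K\Pi(u,s,h)=\sum_i\omega^iv_i,\qquad f_-:=\mathrm{res}_K\Pi(u,h,s)=\sum_i\omega^{-i}v_i.$$
Since $\overline K$ has type $A_2^3$, its Fourier transform is the identity. We must show that $f_+$ and $f_-$ are linearly independent.

Let $M\subset G$ be the Levi subgroup dual to $L$. By compatibility of the correspondence with parabolic induction [So1, Theorem 1],
$$\pi_0\oplus\pi_1\oplus\pi_2=i_M^G(\mathrm{St}_M\otimes\chi_s),$$
where $\chi_s$ is the unramified character attached to $s$. Let $I\subset K$ be the standard Iwahori subgroup and $\mathcal H$ its Hecke algebra. The $\pi_i^I$ are pairwise nonisomorphic simple $\mathcal H$-modules.

*The $v_i$ are not all equal.* Over the finite Hecke algebra $\mathcal H_W$, the module $\bigoplus_i\pi_i^I$ is induced from the sign character of $\mathcal H_{W_L}$. By Mackey's formula and Lemma 4.2, it contains the sign character of $\mathcal H_{W_J}$ exactly $31$ times. Since $J$ lies in the diagram of $K$, the contribution of $\pi_i$ depends only on $v_i$. As $3\nmid31$, the claim follows. The $v_i$ have real coefficients, so $f_+$ and $f_-$ are both nonzero.

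*The $v_i$ are permuted cyclically.* The Iwahori–Hecke algebra of the adjoint group is $\mathcal H\rtimes\langle\tau\rangle$, where $\tau$ has order $3$ and rotates the arms. A lift $\tilde s\in\mathsf{SL}_3(\mathbb C)$ of $s$ has connected centralizer. By Lemma 4.1, the corresponding induced representation of the adjoint group is therefore irreducible. Its Iwahori invariants restrict to $\bigoplus_i\pi_i^I$, so by Clifford theory $\tau$ permutes the $\pi_i^I$ cyclically. Since $\tau$ preserves the diagram of $K$, it acts on the unipotent characters of $\overline K$ and permutes the $v_i$ in the same way.

Thus $f_+$ and $f_-$ are nonzero eigenvectors of $\tau$, with eigenvalues $\omega$ and $\omega^{-1}$ in some order. They are linearly independent. Relabelling the packet only rescales or exchanges them. ∎

**Remark 4.3.** The flip inverts the commutator of lifts of $s$ and $h$ to $G^\vee_{\rm sc}$. The map $(s,h)\mapsto(h,s^{-1})$, which is the usual modular $S$-transformation of commuting pairs, preserves it. This map fixes the class of every elliptic pair in $\mathsf{PGL}_d(\mathbb C)$. So it removes both the example above and the roots of unity found for $\mathsf{SL}_n$ in [ACR1, §13].

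Theorem 1.3 concerns the full restriction, as the conjecture does. It does not contradict the weaker statement obtained by projecting onto cuspidal class functions.

## 5. Generalized Springer representations for $\mathsf O_N$

An equivariant local system on a nilpotent orbit of $\mathsf O_N(\mathbb C)$ is given by a pair $(\lambda,\epsilon)$. Here $\lambda$ is an orthogonal partition and $\epsilon$ is a sign function on its set of odd parts.

The series are indexed by the integers $k$ with $N=k^2+2m$, $m\ge0$, and have relative Weyl group $W_m$. For $k\ne0$, the cuspidal pair is $\lambda=(2|k|-1,\dots,3,1)$ with $\epsilon(\lambda_j)=(-1)^{j-1}\mathrm{sign}(k)$. We use Lusztig's action of $W_m$ for $k>0$, its twist by $\chi$ for $k<0$, and the usual Springer action for $k=0$. If $(\lambda,\epsilon)$ corresponds to the triple $(k;\alpha,\beta)$, then $(\lambda,-\epsilon)$ corresponds to $(-k;\beta,\alpha)$.

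To a triple $(k;\alpha,\beta)$ attach the two rows
$$(\alpha_i+k+2-2i)_{i\ge1},\qquad(\beta_i-k+2-2i)_{i\ge1}.$$
Their merged decreasing sequence will be called the *entries* of the triple.

Given $\lambda$, pad it with zeros and replace successive pairs of equal even parts $(2c,2c)$ by $(2c-1,2c+1)$. Call the result $\tilde\lambda$, and put $x_j(\lambda)=(\tilde\lambda_j+3)/2-j$. The map $\lambda\mapsto x(\lambda)$ is strictly increasing for the lexicographic orders.

If $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ has only odd parts, put
$$\eta_j=(-1)^{j-1}\epsilon(\lambda_j),\qquad m_j=\frac{\lambda_j-1}2-\eta_j\sum_{i>j}\eta_i,$$
$$\rho(\lambda,\epsilon)=\Big(\sum_j\eta_j;\ (m_j)_{\eta_j=+},\ (m_j)_{\eta_j=-}\Big).$$
For $j\le\ell$, this triple has $x_j(\lambda)$ in its first row if $\eta_j=+$, and in its second row otherwise.

In this notation, Lusztig's description of the correspondence for $\mathsf{SO}_N$ [Lu84b, §13] says the following.

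* The triple of any pair $(\lambda,\epsilon)$ has entries $x(\lambda)$.
* If all parts of $\lambda$ are odd, this triple is $\rho(\lambda,\epsilon)$ or $\rho(\lambda,-\epsilon)$.

Let $E(\lambda,\epsilon)$ be the $W_m$-character of the standard module of Section 2. It is the $\epsilon$-isotypic part of the costalk of $\mathcal K$, or equally of the stalk, since all characters involved are real.

**Proposition 5.1.** *Suppose all parts of $\lambda$ are odd. Then $E(\lambda,\epsilon)$ lies in the series $\sum_j\eta_j$ and equals*
$$Q(\lambda,\eta):=\text{coefficient of }\prod_jz_j^{(\lambda_j-1)/2}\ \text{ in }\ \prod_{i<j}(z_i-z_j)^{\eta_i\eta_j}\prod_j\mathrm{Exp}[z_jX_{\eta_j}].$$

Formulas of this kind come from Shoji's Hall–Littlewood functions [Sh]; see [Wa17] for $\mathsf{Sp}_N$ and [La] for $\mathsf{SO}_N$. We need the version for $\mathsf O_N$ and give a direct proof.

The definition of $Q$ makes sense for any sequence of signs $\eta$. By antisymmetry in $z_j,z_{j+1}$,
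$$Q(\lambda,\eta)=0\quad\text{if }\lambda_j=\lambda_{j+1}\text{ and }\eta_j=\eta_{j+1}\text{ for some }j.\tag{5.1}$$

*Proof. Step 1: a characterization.* Let $E_t$ be the graded character of $E_{y,\epsilon}$ at $r=0$, where $t$ marks degree two and the lowest degree is $0$. Write
$$\widetilde f=f[X_+-tX_-,\ X_--tX_+].$$
On characters, this is multiplication by $\det(1-tw)$ in the reflection representation. Order triples lexicographically by their entries; this refines the closure order. Then:

(a) $E_t$ is the triple of $(\lambda,\epsilon)$ plus a combination of triples with entries $>x(\lambda)$;

(b) $\widetilde E_t$ is a combination of triples with entries $\le x(\lambda)$.

Here (a) follows from the supports of intersection complexes. For (b), take the graded Euler characteristic in Proposition 2.1(2), using the Koszul resolution over $\mathrm{Sym}(\mathbb C^m)\rtimes W_m$.

These two properties determine $E_t$ from its leading term. Indeed, the difference $f$ of two solutions involves only triples with entries $>x(\lambda)$, and $\widetilde f$ involves none of them. Considering the lowest power of $t$ gives $f=0$.

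*Step 2: a solution.* Let $Q_t$ be the coefficient of $\prod z_j^{m_j}$ in $\prod_{i<j}\gamma_{ij}\prod_j\mathrm{Exp}[z_jX_{\eta_j}]$, where
$$\gamma_{ij}=1-z_j/z_i\ \text{ if }\eta_i=\eta_j,\qquad\gamma_{ij}=(1-tz_j/z_i)^{-1}\ \text{ otherwise}.$$
Then $Q_1=Q(\lambda,\eta)$. We show by induction on $\ell$ that $Q_t$ satisfies (a), with leading term $\rho(\lambda,\epsilon)$, and (b). We prove this for the dominance order on entries, which is stronger. The case $\ell=0$ is clear.

By symmetry we may take $\eta_1=+$. Let $Q'_t$ be attached to $(\lambda_j,\eta_j)_{j\ge2}$. Let $\mathsf B_a$ be Bernstein's operator $\mathsf s_\alpha\mapsto\mathsf s_{(a,\alpha)}$ in the alphabet $X_+$. Extracting the coefficient of $z_1^{m_1}$ gives
$$Q_t=\sum_{d\ge0}t^d\,\mathsf B_{m_1+d}\,\mathsf h_d^\perp[X_-]\,Q'_t,\qquad\widetilde Q_t=\sum_{d\ge0}(-t)^d\,\mathsf B_{m_1-d}\,\mathsf e_d[X_-]\,\widetilde Q'_t .$$
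Recall that $\mathsf s_{(a,\alpha)}$ is either zero or $\pm\mathsf s_{\alpha^*}$, where
$$\alpha^*=(\alpha_1-1,\dots,\alpha_{i-1}-1,\ a+i-1,\ \alpha_i,\dots)$$
for some $i\ge1$. The partial sums of $\alpha^*$ exceed those of $(a,\alpha)$ before place $i$, and equal them from place $i$ on.

Write $x=x(\lambda)$, and let $\Sigma_p$ denote the sum of the $p$ largest entries. Take a term of $Q'_t$ or $\widetilde Q'_t$, and let $\xi$ be its entries, each lowered by $1$. By induction, $\xi$ dominates $(x_2,x_3,\dots)$ in the first case, and is dominated by it in the second.

In the first recursion, before straightening, the first row of $\xi$ gains the initial entry $x_1+d$, and the second row loses $d$ in total. Hence every resulting term has
$$\Sigma_p\ge x_1+\Sigma_{p-1}(\xi)\ge\Sigma_p(x).$$
Equality for $p=1$ forces $d=0$ and $i=1$. Equality for all $p$ then forces $\xi=(x_2,x_3,\dots)$. This proves (a).

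In the second recursion, the first row gains the initial entry $x_1-d$, and $d$ entries of the second row increase by $1$. Consider the $p$ largest entries of a resulting term. If at least $i$ of them lie in the first row, then
$$\Sigma_p\le x_1+\Sigma_{p-1}(\xi)\le\Sigma_p(x).$$
Otherwise they exceed $p$ distinct entries of $\xi$ by at most $1$ each, and
$$\Sigma_p\le x_2+\dots+x_{p+1}+p\le\Sigma_p(x),$$
because $x_1-x_{p+1}\ge p$. This proves (b).

It follows that $E(\lambda,\epsilon)$ is $Q(\lambda,\eta)$ or $Q(\lambda,-\eta)$, each taken in its own series. It also follows that the $Q$'s are linearly independent.

*Step 3: the sign.* We use induction on $N$.

Suppose first that the parts of $\lambda$ are distinct. If $m=0$, the claim is our definition of the series. If $m>0$, restrict to $W_{m-1}$. By transitivity of induction, the stalk at $y$ is obtained by integrating the stalks for $\mathfrak l^\perp/\mathfrak l$ over the isotropic lines $\mathfrak l\subset\ker y$.

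These lines form a projective space with one coordinate for each part $\lambda_j>1$. Consider the affine cell where $\lambda_j$ is the smallest part with nonzero coordinate. There the Jordan type on $\mathfrak l^\perp/\mathfrak l$ is $\lambda^{(j)}$, obtained by lowering $\lambda_j$ by $2$. Evaluating at the coordinate line in each cell gives
$$E(\lambda,\epsilon)|_{W_{m-1}}=\sum_jE(\lambda^{(j)},\epsilon).$$
The sum is over those $j$ for which $\lambda_j>1$ and the signs inherited from $\epsilon$ agree on equal parts of $\lambda^{(j)}$.

The same identity holds for $Q$. Indeed, restriction multiplies the generating series by $z_1+\dots+z_\ell$, and the omitted terms vanish by (5.1) or because $z_\ell^{-1}$ does not occur. The sum is nonempty, so induction and linear independence exclude $Q(\lambda,-\eta)$.

Now suppose $\lambda=\lambda'\cup(a,a)$, and put $\epsilon'=\epsilon|_{\lambda'}$. The induction theorem for standard modules ([AMS2, Theorem 3.4] and [So4, Appendix A]), applied to $\mathsf{GL}_a\times\mathsf O_{N-2a}$, gives
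$$\sum_{\epsilon_1|_{\lambda'}=\epsilon'}E(\lambda,\epsilon_1)=\mathsf h_a[X_++X_-]\,E(\lambda',\epsilon').$$
The triple $\rho(\lambda,\epsilon)$ arises from $\rho(\lambda',\epsilon')$ by inserting one part in each partition, of total size $a$. By Pieri's rule it occurs on the right. It is therefore the leading term of some $E(\lambda,\epsilon_1)$ on the left, and $\epsilon_1=\pm\epsilon$. If $\lambda'\neq\emptyset$, this forces $\epsilon_1=\epsilon$.

Finally, let $\lambda=(a,a)$. Then $E(\lambda,1)$ contains the trivial character, in $H^0$ of the Springer fibre. So does $Q(\lambda,(+,-))$, whereas $Q(\lambda,(-,+))$ does not. ∎

## 6. The group $\mathsf{Sp}_{2n}(F)$

As in Waldspurger's work on $\mathsf{SO}_{2n+1}$ [Wa18], we express parahoric restrictions through generalized Springer representations. We then rewrite them in an exterior power on which $\mathrm{FT}$ comes from a $2\times2$ matrix.

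### 6.1. The correspondence

Let $\mathcal R$ be the span of the unipotent characters of all the groups $\mathsf{Sp}_{2a}(\mathbb F_q)$. These characters are labelled by symbols: pairs $(S_+,S_-)$ of finite subsets of $\mathbb Z_{\ge0}$ with odd defect $d=|S_+|-|S_-|$ [Lu84a, §4.5]. Subtracting staircases from the rows gives a bipartition $(\alpha,\beta)$. We call the character "$\mathsf s_\alpha[X_+]\mathsf s_\beta[X_-]$ in defect $d$". The data $(d;\alpha,\beta)$ and $(-d;\beta,\alpha)$ give the same character. Let $\mathbf D$ be the involution $(d;\alpha,\beta)\mapsto(d;\beta^t,\alpha^t)$, which is tensoring with the sign character.

The maximal compact subgroups of $G=\mathsf{Sp}_{2n}(F)$ have reductive quotients $\mathsf{Sp}_{2a}\times\mathsf{Sp}_{2n-2a}$, for $0\le a\le n$. Together they give a map $\mathrm{res}$ with values in $\mathcal R\otimes\mathcal R$. We use alphabets $X'_\pm$ and $X''_\pm$ for the two factors.

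The unipotent blocks of $G$ are indexed by pairs $(|d'|,|d''|)$ of odd positive integers with $m=n-(d'^2+d''^2-2)/4\ge0$. The Hecke algebra of a block has type $\widetilde C_m$, with parameters $q^{|d'|},q,\dots,q,q^{|d''|}$ [Lu95].

Choose signs so that $d'\equiv d''\pmod4$; this determines $(d',d'')$ up to a common sign. Normalize the end generators to have eigenvalues $q^{d'/2},-q^{-d'/2}$ and $q^{d''/2},-q^{-d''/2}$. At $q=1$ the algebra becomes $\mathbb C[W_m\ltimes\mathbb Z^m]$, where we take the first end generator to lie in $W_m$.

Put $k_\pm=(d'\pm d'')/2$. At the point $(1^{m_+},(-1)^{m_-})$ of the torus, Lusztig's reduction [Lu89] gives graded Hecke algebras of types $B_{m_\pm}$ with parameter ratios $k_\pm$. These are the algebras of the series $k_\pm$ of $\mathsf O_{N_\pm}$, where $N_\pm=k_\pm^2+2m_\pm$. The correspondence is defined by this identification.

This fixes two choices left open in its construction. One is the matching of two blocks exchanged by $\mathsf{GSp}_{2n}(F)$ with the series $(k_+,\pm k_-)$. The other, for $k_-=0$, is the sign of one generator.

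Let $s^2=1$, so that $\mathrm Z_{G^\vee}(s)=\mathsf S(\mathsf O_{N_+}\times\mathsf O_{N_-})$. Let $u$ have Jordan types $\lambda_\pm$ on the eigenspaces of $s$, with all parts odd. A character $\phi$ of $A_{su}$ is the restriction of a pair $(\epsilon_+,\epsilon_-)$, unique up to a common sign. Put $E_\pm=E(\lambda_\pm,\epsilon_\pm)$.

Deform $q$ to $1$, as in [Re00, §6] and [OS09, Theorem 1.7]. This preserves restrictions to finite parabolic subalgebras, which compute $\mathrm{res}$. The module of $\pi(s,u,\phi)$ becomes
$$\mathrm{sgn}\otimes\mathrm{Ind}_{(W_{m_+}\times W_{m_-})\ltimes\mathbb Z^m}^{W_m\ltimes\mathbb Z^m}(E_+\otimes E_-\otimes s).$$
In a maximal finite parabolic subgroup $W_{m'}\times W_{m''}$, the sign changes of the second factor involve a unit translation. So $s$ contributes $\chi$ on the coordinates of that factor where it equals $-1$. Mackey's formula gives
$$\mathbf D\,\mathrm{res}\,\pi(s,u,\phi)=E_+[X'_++X''_+,\ X'_-+X''_-]\cdot E_-[X'_++X''_-,\ X'_-+X''_+]\tag{6.1}$$
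in defects $(d',d'')=(k_++k_-,\ k_+-k_-)$.

### 6.2. The Fourier transform

Let $\mathcal V$ have basis $f_x$ ($x\ge0$), and let $\mathbb C^2$ have basis $e_\pm$. Fix an odd integer $\ell$. The space $\bigwedge^\ell(\mathcal V\otimes\mathbb C^2)$ has the basis
$$[S_+,S_-]=\bigwedge_{x\in S_+\text{ decreasing}}f_xe_+\ \wedge\bigwedge_{x\in S_-\text{ increasing}}f_xe_-,\qquad|S_+|+|S_-|=\ell.$$
Let $\mathrm{pr}$ send this vector to the character of the symbol. Let $\mathrm{pr}_1$ do the same if the defect is $1$ modulo $4$, and send it to zero otherwise. Let $\mathsf H$ be the operator induced by $e_\pm\mapsto(e_+\pm e_-)/\sqrt2$.

**Lemma 6.1.** *We have $\mathrm{FT}\circ\mathrm{pr}=(-1)^{(\ell-1)/2}\sqrt2\ \mathrm{pr}_1\circ\mathsf H$. Moreover, $\mathrm{FT}$ commutes with $\mathbf D$ and with multiplication by each $\mathsf p_i[X_++X_-]$.*

*Proof.* Fix a family. Its symbols have $p$ entries common to both rows and single entries $w_0<\dots<w_{2c}$, so $\ell=2p+2c+1$. Write $[M]$ for the symbol whose single entries in $S_-$ form the set $M$. Put $M_0=\{w_1,w_3,\dots\}$ and $M^\#=M\triangle M_0$. The defect is $1$ modulo $4$ exactly when $|M^\#|$ is even. On such symbols, Lusztig's matrix is [Lu84a, §4.5]
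$$2^{-c}(-1)^{|M^\#\cap M'^\#|}.$$

Moving $w_i$ from its place in $S_+$ to its place in $S_-$ carries it past all smaller entries, which costs a sign $(-1)^i$. So replacing $e_+$ by $e_-$ in place in $[\emptyset]$, at the entries of $M$, gives $(-1)^{|M\cap M_0|}[M]$. Also, $\mathsf H$ acts on each common entry by its determinant $-1$. Therefore
$$\mathsf H[M]=(-1)^{p+c}\,2^{-c-1/2}\sum_{M'}(-1)^{|M^\#\cap M'^\#|}[M'].$$
Replacing $M$ by its complement changes neither $\mathrm{pr}[M]$ nor the terms with $|M'^\#|$ even. The first claim follows.

The other two claims are well known, and can be seen as follows. The involution $\mathbf D$ replaces each single entry $w$ by $w'-w$, for a fixed large $w'$, in the same row. It thus respects $M$ and $M_0$. For symbols padded with enough initial entries, multiplication by $\mathsf p_i[X_++X_-]$ is the derivation $f_x\mapsto f_{x+i}$, which commutes with $\mathsf H$. ∎

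### 6.3. A branching formula

Let $u$ have Jordan type $\lambda_1\ge\dots\ge\lambda_\ell$ with all parts odd, so that $\ell$ is odd. Put $\psi(z,e)=\sum_xz^xf_xe$. Define a multilinear map $\Phi$ on $(\mathbb C^2\otimes\mathbb C^2)^\ell$ by letting $\Phi(e'_1\otimes e''_1,\dots,e'_\ell\otimes e''_\ell)$ be the coefficient of $\prod_jz_j^{(\lambda_j-1)/2}$ in
$$\prod_{i<j}(z_i-z_j)^{-1}\ \bigwedge_j\psi(z_j,e'_j)\ \otimes\ \bigwedge_j\psi(z_j,e''_j).$$
It is equivariant for $\mathsf{GL}_2\times\mathsf{GL}_2$.

Suppose $s$ acts on the $j$-th Jordan block by the sign $\sigma_j$. Put $p_j=\#\{i<j:\sigma_i=\sigma_j\}$ and $\eta_j=(-1)^{p_j}\epsilon_{\sigma_j}(\lambda_j)$.

**Proposition 6.2.** *We have*
$$\mathbf D\,\mathrm{res}\,\pi(s,u,\phi)=\prod_j\sigma_j^{\ell-j}\cdot(\mathrm{pr}\otimes\mathrm{pr})\,\Phi\big((e_{\eta_j}\otimes e_{\sigma_j\eta_j})_j\big).$$
*If a sequence $\eta\in\{\pm\}^\ell$ does not arise from any $(\epsilon_+,\epsilon_-)$, then this value of $\Phi$ is zero.*

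*Proof.* Let $a_1,\dots,a_\ell$ be signs. Identify $[S_+,S_-]$ with $\mathsf s_\alpha[X_+]\mathsf s_\beta[X_-]$ in defect $\sum a_j$. The bialternant formula and Cauchy's identity give
$$\bigwedge_j\psi(z_j,e_{a_j})=\prod_ja_j^{\ell-j}\prod_{i<j,\ a_i=a_j}(z_i-z_j)\ \prod_j\mathrm{Exp}[z_jX_{a_j}].$$
The sign comes from moving the factors with $a_j=-$ to the end, in reverse order.

Apply this to the sequences $(\eta_j)$ and $(\sigma_j\eta_j)$. The defects are $k_++k_-$ and $k_+-k_-$, and the signs multiply to $\prod\sigma_j^{\ell-j}$. The total exponent of $z_i-z_j$ is $\eta_i\eta_j$ if $\sigma_i=\sigma_j$, and $0$ otherwise. The generating series thus factors over the two eigenspaces of $s$. By Proposition 5.1, its coefficient is the right-hand side of (6.1). The last claim follows from (5.1). ∎

### 6.4. Proof of Theorem 1.4

*Elliptic pairs.* If $(s,h)$ is elliptic, then $s^2=h^2=1$ and all parts of $u$ are odd, since otherwise a nontrivial torus would centralize the triple. Choose orthogonal Jordan blocks on which $s$ and $h$ act by signs $\sigma_j$ and $\tau_j$. Then
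$$\phi(h)=\prod_{\tau_j=-1}(-1)^{p_j}\eta_j.$$
Define
$$v_{\sigma,\tau}=e_+\otimes e_\sigma+\tau\,e_-\otimes e_{-\sigma},\qquad T(s,h)=\Phi\big((v_{\sigma_j,\tau_j})_j\big),\qquad\kappa(s,h)=\prod_j\sigma_j^{\ell-j}\tau_j^{p_j}.$$

Each $\phi$ has two representatives $\pm\eta$. Exactly one of them has $d'\equiv1\pmod4$, and $d''\equiv d'\pmod4$ because $k_-$ is even. Summing Proposition 6.2 over all $\eta$ therefore gives
$$\mathbf D\,\mathrm{res}\,\Pi(u,s,h)=\kappa(s,h)\,(\mathrm{pr}_1\otimes\mathrm{pr}_1)T(s,h)=\tfrac12\kappa(s,h)\,(\mathrm{pr}\otimes\mathrm{pr})T(s,h).\tag{6.2}$$

The operator $\mathsf H\otimes\mathsf H$ fixes $v_{+,+}$, exchanges $v_{+,-}$ and $v_{-,+}$, and negates $v_{-,-}$. Hence
$$(\mathsf H\otimes\mathsf H)T(s,h)=(-1)^\nu T(h,s),\qquad\nu=\#\{j:\sigma_j=\tau_j=-1\}.$$
Apply Lemma 6.1 to the last expression in (6.2), and then use the middle expression for the pair $(h,s)$. We obtain
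$$\mathrm{FT}\,\mathbf D\,\mathrm{res}\,\Pi(u,s,h)=(-1)^\nu\kappa(s,h)\,\kappa(h,s)\ \mathbf D\,\mathrm{res}\,\Pi(u,h,s).$$

It remains to compute the sign. Write $\sigma_j=(-1)^{a_j}$ and $\tau_j=(-1)^{b_j}$. Modulo $2$ we have $\ell-j\equiv j-1$ and $p_j\equiv\sum_{i<j}(1+a_i+a_j)$. So the exponent of $-1$ in $\kappa(s,h)$ is
$$\sum_j(j-1)(a_j+b_j+a_jb_j)+\sum_{i<j}a_ib_j.$$
The exponent in $\kappa(s,h)\kappa(h,s)$ is then
$$\sum_{i\ne j}a_ib_j=\Big(\sum_i a_i\Big)\Big(\sum_j b_j\Big)-\nu.$$
Since $\det s=1$, the sum $\sum a_i$ is even, and the total sign is $1$. As $\mathrm{FT}$ commutes with $\mathbf D$, this proves the theorem for elliptic pairs.

*General pairs.* Let $M^\vee=\prod_i\mathsf{GL}_{n_i}\times\mathsf{SO}_{2n'+1}$ be the centralizer in $G^\vee$ of a maximal torus of $\mathrm Z_{\Gamma_u}(s,h)$. By maximality, $u$ is regular in each $\mathsf{GL}_{n_i}$, and the component $(u',s',h')$ in the last factor is elliptic. By [ACR1, Lemma 8.4] and compatibility with parabolic induction,
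$$\Pi(u,s,h)=i_M^G\Big(\bigotimes_i(\mathrm{St}_{n_i}\otimes\chi_i)\otimes\Pi(u',s',h')\Big)$$
for some unitary unramified characters $\chi_i$. The same holds for $(h,s)$, with other characters $\chi_i$. Mackey's formula in the affine Weyl group gives
$$\mathbf D\,\mathrm{res}\,\Pi(u,s,h)=\prod_i\mathsf h_{n_i}[X'_++X'_-+X''_++X''_-]\cdot\mathbf D\,\mathrm{res}\,\Pi(u',s',h'),$$
independently of the $\chi_i$. By Lemma 6.1, multiplication by this product commutes with $\mathrm{FT}$. The theorem now follows from the elliptic case. ∎

**Example 6.3.** Take $n=2$, $u$ of type $(3,1,1)$, $s=1$ and $\phi=1$. Proposition 5.1 gives $E=\mathsf h_1[X_+]\mathsf h_1[X_-]+\mathsf h_2[X_+]$. By (6.1), the restriction is $1\times1+\emptyset\times11$ at the two hyperspecial vertices, and $\mathbf 1\boxtimes\mathrm{St}+\mathrm{St}\boxtimes\mathbf 1+\mathrm{St}\boxtimes\mathrm{St}$ at the third vertex. This is the first row of [ACR1, Table 1].

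## References

[ACR1] A.-M. Aubert, D. Ciubotaru, B. Romano, *A nonabelian Fourier transform for tempered unipotent representations*, Compositio Math. 161 (2025), 13–73.

[ACR2] A.-M. Aubert, D. Ciubotaru, B. Romano, *A nonabelian Fourier transform for tempered unipotent representations, II*, arXiv:2606.14485.

[AMS1] A.-M. Aubert, A. Moussaoui, M. Solleveld, *Generalizations of the Springer correspondence and cuspidal Langlands parameters*, Manuscripta Math. 157 (2018), 121–192.

[AMS2] A.-M. Aubert, A. Moussaoui, M. Solleveld, *Graded Hecke algebras for disconnected reductive groups*, arXiv:1607.02713.

[AMS3] A.-M. Aubert, A. Moussaoui, M. Solleveld, *Affine Hecke algebras for Langlands parameters*, arXiv:1701.03593.

[Ca] R. Carter, *Finite groups of Lie type*, Wiley, 1993.

[Ci] D. Ciubotaru, *The nonabelian Fourier transform for elliptic unipotent representations of exceptional $p$-adic groups*, arXiv:2006.13540.

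[CPS] E. Cline, B. Parshall, L. Scott, *Stratifying endomorphism algebras*, Mem. Amer. Math. Soc. 124 (1996).

[Ka] S. Kato, *An algebraic study of extension algebras*, Amer. J. Math. 139 (2017), 567–615.

[KL] D. Kazhdan, G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987), 153–215.

[KS] M. Kashiwara, P. Schapira, *Categories and sheaves*, Springer, 2006.

[La] R. La, *Maximality properties of generalised Springer representations of $\mathrm{SO}(N,\mathbb C)$*, arXiv:2208.10633.

[Lu84a] G. Lusztig, *Characters of reductive groups over a finite field*, Princeton, 1984.

[Lu84b] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984), 205–272.

[Lu88] G. Lusztig, *Cuspidal local systems and graded Hecke algebras, I*, Publ. Math. IHÉS 67 (1988), 145–202.

[Lu89] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989), 599–635.

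[Lu95] G. Lusztig, *Classification of unipotent representations of simple $p$-adic groups*, Internat. Math. Res. Notices 1995, 517–589.

[MW] C. Mœglin, J.-L. Waldspurger, *Paquets stables de représentations tempérées et de réduction unipotente pour $\mathrm{SO}(2n+1)$*, Invent. Math. 152 (2003), 461–623.

[OS09] E. Opdam, M. Solleveld, *Homological algebra for affine Hecke algebras*, Adv. Math. 220 (2009), 1549–1601.

[OS13] E. Opdam, M. Solleveld, *Extensions of tempered representations*, Geom. Funct. Anal. 23 (2013), 664–714.

[Re00] M. Reeder, *Formal degrees and $L$-packets of unipotent discrete series representations of exceptional $p$-adic groups*, J. Reine Angew. Math. 520 (2000), 37–93.

[Re01] M. Reeder, *Euler–Poincaré pairings and elliptic representations of Weyl groups and $p$-adic groups*, Compositio Math. 129 (2001), 149–181.

[Sh] T. Shoji, *Green functions associated to complex reflection groups*, J. Algebra 245 (2001), 650–694.

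[So1] M. Solleveld, *A local Langlands correspondence for unipotent representations*, Amer. J. Math. 145 (2023), 673–719.

[So2] M. Solleveld, *On unipotent representations of ramified $p$-adic groups*, Represent. Theory 27 (2023), 669–716.

[So3] M. Solleveld, *Graded Hecke algebras and equivariant constructible sheaves on the nilpotent cone*, arXiv:2205.07490.

[So4] M. Solleveld, *Graded Hecke algebras, constructible sheaves and the $p$-adic Kazhdan–Lusztig conjecture*, arXiv:2106.03196.

[Wa07] J.-L. Waldspurger, *Produit scalaire elliptique*, Adv. Math. 210 (2007), 607–634.

[Wa17] J.-L. Waldspurger, *Propriétés de maximalité concernant une représentation définie par Lusztig*, arXiv:1708.09178.

[Wa18] J.-L. Waldspurger, *Représentations de réduction unipotente pour $\mathrm{SO}(2n+1)$, I: une involution*, J. Lie Theory 28 (2018), 381–426.
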